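# Sufficiency of quantum non-Gaussianity for discrete-variable quantum key distribution under arbitrary channel noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum non-Gaussianity of the received light has been proposed as an indicator that a link can support discrete-variable quantum key distribution. The evidence so far is numerical and asymptotic, and covers a few noise models. We prove sufficiency for every lossy linear link with independent noise in an arbitrary multimode quantum state, provided that the noise does not pass the non-Gaussianity test by itself. The two-detector test implies a positive BB84 key rate whenever the click probability is at most 1/8 and the depolarization is at most 6%. A third-order correlation test also implies a key, and the noise it admits scales linearly, rather than quadratically, with the transmittance. We extend the results to multiphoton sources and to classical noise correlated with fading. For Gaussian noise in any number of modes we find exactly when the received photon is quantum non-Gaussian. If this noise is phase-insensitive, non-Gaussianity for all input polarizations implies a secure six-state protocol, however it is certified.

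## I. Introduction

Discrete-variable quantum key distribution (DV QKD) protocols, such as BB84 [1] and the six-state protocol [2], let Alice and Bob generate a secret key from single photons. Their reach is limited by loss, channel noise, dark counts and multiphoton emission [3,4]. It is therefore useful to know whether a link can produce a key before the full protocol is installed.

A natural candidate for such a check is quantum non-Gaussianity, which means that the light is not a mixture of Gaussian states. It can be certified with a beam splitter and two detectors [5–7]. Lasota, Filip and Usenko [8] compared this test with the security of BB84 in three models with thermal or Poissonian noise. From numerical results and low-transmittance approximations they concluded that the test is sufficient for security when the signal is weak but well above the dark counts. They suggested that this holds for any type of noise, and asked which further measurable quantities would complete the test.

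Gumberidze and Usenko [9] made a similar comparison for entanglement-based protocols, again numerically and for thermal and Poissonian noise. Hotter *et al.* [10] found a loss-independent non-Gaussianity test based on second- and third-order correlations. To our knowledge its relation to QKD has not been studied, and no test has been proved sufficient for noise of unspecified statistics.

In this paper we give such proofs. We establish the conjecture of Ref. [8] for arbitrary independent noise, with an explicit range of validity and an error bound that is optimal to leading order. We also show that the test of Ref. [10] is sufficient. This removes the main practical weakness of the original proposal, which rejects most of the secure noise range at high loss. For a thermal bath at 30 dB of loss, the certified noise level rises by a factor of more than 100. Finally, for Gaussian noise we relate security to non-Gaussianity itself, without reference to a test.

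Section II introduces the model, the security bounds and the tests. Section III treats arbitrary noise, and Sec. IV derives the exact criteria for Gaussian noise. Section V summarizes the results and their limits.

## II. General assumptions and criteria

### A. Source and link

Alice emits a mixture of Fock states in one mode, with polarization $\psi\in\mathbb C^2$ chosen uniformly from the states of the protocol. Its mean photon number is $\bar n$ and its second-order correlation is $g_s$. We call the source *single-photon* if it emits at most one photon per pulse.

Bob's detectors see any finite number of modes, each with two polarizations. Their annihilation operators are
$$b_i=\sum_{j=1}^2K_{ij}a_j+c_i . \tag{1}$$
Here $a_j$ are Alice's operators, $K$ is a contraction that includes the detection efficiency, and the $c_i$ act on the environment. The state of the environment is arbitrary, but independent of Alice's pulse. Both it and $K$ may be drawn at random for each pulse. This covers fading, depolarization and polarization-dependent loss, and it includes all three models of Ref. [8].

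The *noise* $\sigma$ is Bob's state when Alice's source is blocked. Dark counts, assumed equal in all detectors, are included in it as unpolarized Poissonian light. We call the noise *independent* if its state conditioned on $K$ does not depend on $K$. We call it *classical* if this conditional state is always a mixture of coherent states. In both cases it may occupy the signal mode and interfere with the signal.

Let $v=\sqrt{\bar n}K\psi$, and let $\mathbb E$ denote the average over $K$ and $\psi$. The mean numbers of signal and noise photons at Bob's side are $\eta=\mathbb E\|v\|^2$ and $\nu$. We write
$$m=\eta+\nu,\qquad f=\nu/m .$$
The subscripts $\parallel$ and $\perp$ refer to Alice's polarization and the orthogonal one. The depolarization $e$ is defined by $\mathbb E\|v_\perp\|^2=e\eta/2$. It depends only on $K$, so it can be measured with a bright laser.

### B. QKD security

The model (1) serves only to predict the data that the link produces. The key is then evaluated asymptotically against an eavesdropper who controls the whole channel.

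In BB84, Bob chooses his basis actively, uses two equal on-off detectors and assigns a random bit to each double click. Qubit security proofs then apply [11]. In the six-state protocol he uses photon-number-resolving detectors and keeps the events with exactly one photon.

For a single-photon source the key rate is positive if the quantum bit error rate (QBER) $Q$, averaged over the bases, is below the following thresholds:

- 11% for standard BB84, whose secret fraction is $\Delta I=1-2H(Q)$, with $H$ the binary entropy [12];
- 12.4% for one-way BB84 with noisy preprocessing [13];
- 20% for BB84, and $(5-\sqrt5)/10=27.639\ldots\%$ for the six-state protocol, with two-way postprocessing [14].

The two-way thresholds were recently shown to be optimal [15].

For a general source, let $y$ be the fraction of Bob's clicks that come from pulses with at most one photon. Standard BB84 then has [16]
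$$\Delta I\ge y-H(Q)-yH(Q/y)\ge0.83\,y-0.17-6Q, \tag{2}$$
where $H(q)$ is read as 1 for $q>1/2$. The second step uses $H(q)\le0.17+3q$, which follows from the tangent at $q=1/9$.

### C. Non-Gaussianity measurements

Both tests depend only on Bob's total photon number $n$. We assume that they are run with the same efficiency and total dark-count rate as the key measurement.

In the *two-detector test* the light is split equally between two on-off detectors. Let $P$ be the probability of at least one click, and $P_C$ that of a coincidence. The test is passed if
$$P_C<F(P). \tag{3}$$
The boundary is the curve $P=1-w$, $F=1-2u+w$, where $0<V\le1$ and
$$w=\frac{2\sqrt V}{1+V}\exp\!\left[-\frac{(1-V)(3+V)}{2V(1+3V)}\right],\qquad u=\frac{4\sqrt V}{\sqrt{(1+3V)(3+V)}}\exp\!\left[-\frac{1-V^2}{2V(1+3V)}\right]. \tag{4}$$
This is the test used in Ref. [8]. In the Appendix we prove that
$$F'(P)\le\tfrac32P^2,\qquad F(P)\le\tfrac12P^3\qquad\text{for }P\le\tfrac18 . \tag{5}$$

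The *third-order test* uses $g_2=\langle n(n-1)\rangle/m^2$ and $g_3=\langle n(n-1)(n-2)\rangle/m^3$. It is passed if
$$W=3\sqrt{g_2}+\sqrt{g_3}<2 . \tag{6}$$

No mixture of Gaussian states, in any number of modes, passes (3) or (6) [7,10]. Below we require that the noise alone does not pass the test. This is automatic for any Gaussian mixture, and otherwise it can be checked by blocking Alice's source. Some such condition is needed, since an unrelated single-photon source would pass with no signal present.

## III. Analysis of links with arbitrary noise

### A. Model with the third-order test

We first bound the correlations of the received light by those of the noise. Fix $K$, $\psi$ and Alice's photon number $k$. Let $\Phi$ purify the environment, and put $\Psi=|k\rangle\otimes\Phi$ and $\chi=K\psi$. The $l$th factorial moment of $n$ is
$$\sum_{i_1,\dots,i_l}\|b_{i_1}\cdots b_{i_l}\Psi\|^2 .$$
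Here $b_i$ acts as $\chi_ia+c_i$, where $a$ annihilates Alice's occupied mode.

Terms with different powers of $a$ are orthogonal, so their contributions add. The term without $a$ gives the factorial moment $\mu_l$ of the noise. With $c_\chi=\sum_i\chi_i^*c_i$, the terms linear in $a$ for $l=2$ and $l=3$ give
$$k\left(2\|\chi\|^2\nu+2\|c_\chi\Phi\|^2\right),\qquad k\Big(3\|\chi\|^2\mu_2+6\sum_j\|c_jc_\chi\Phi\|^2\Big). \tag{7}$$
The interference terms, which contain $c_\chi$, are nonnegative for every noise state. For $l=2$ the remaining term is $k(k-1)\|\chi\|^4$.

Put $\alpha^2=\mu_2/\nu^2$ and $\beta^2=\mu_3/\nu^3$; if $\nu=0$, the terms containing them are absent. For independent noise, averaging and using $\mathbb E\|\chi\|^4\ge(\mathbb E\|\chi\|^2)^2$ gives
$$g_2\ge(1-f)^2g_s+2f(1-f)+f^2\alpha^2,\qquad g_3\ge3f^2(1-f)\alpha^2+f^3\beta^2 . \tag{8}$$
We now consider three types of noise.

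*(a) Independent noise that does not pass (6).* Here $3\alpha+\beta\ge2$. The Cauchy–Schwarz inequality and (8) give
$$\sqrt{g_2}\ge(1-f)\sqrt{2f}+f^{3/2}\alpha,\qquad\sqrt{g_3}\ge f^{3/2}\beta .$$
For $f\ge1/2$ it follows that $W\ge3(1-f)+2f^{3/2}\ge2$.

For $0<f\le1/2$ we use instead
$$4\le(3\alpha+\beta)^2\le\left[3(1-f)\alpha^2+f\beta^2\right]\frac{1+2f}{f(1-f)} .$$
Together with $g_2\ge2f(1-f)$, this yields
$$W\ge\sqrt{f(1-f)}\left(3\sqrt2+\frac{2f}{\sqrt{1+2f}}\right).$$
The right-hand side increases on $[0,1/2]$. At $f=0.246$ it exceeds $0.4306\times4.645>2$. Passing the test therefore forces $f<0.246$.

*(b) Independent classical noise.* Here $\alpha,\beta\ge1$ by Jensen's inequality, so
$$W\ge3\sqrt{2f-f^2}+\sqrt{3f^2-2f^3}.$$
This increases on $[0,1]$ and exceeds $1.712+0.290>2$ at $f=0.179$. Hence $f<0.179$.

*(c) Classical noise arbitrarily correlated with $K$.* Keeping only the terms without $a$, we still have $g_2\ge f^2$ and $g_3\ge f^3$. The inequality $3f+f^{3/2}<2$ means $\sqrt f<\sqrt3-1$, so $f<4-2\sqrt3$.

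It remains to bound the QBER. The noise is independent of Alice's bit, so $\langle n_\perp\rangle=(e\eta+\nu)/2$. An error requires $n_\perp\ge1$, so its probability is at most $\langle n_\perp\rangle$. Moreover
$$P\ge\langle n-\tfrac12n(n-1)\rangle,\qquad\Pr(n=1)\ge\langle n-n(n-1)\rangle .$$
For on-off detectors this gives
$$Q\le\frac{e+(1-e)f}{2-mg_2}. \tag{9}$$
For the one-photon events the denominator is $2-2mg_2$. The test implies $g_2<4/9$, so for $m\le0.03$ these denominators exceed 1.9866 and 1.9733. Inserting the bounds on $f$ proves the following.

**Result 1.** *Let the received light pass (6). For every source, the noise fraction obeys the bound in the table. For a single-photon source and $m\le0.03$, the listed protocol has a positive key rate.*

| Noise | $f$ below | $e$ at most | $Q$ below | Protocol |
|---|---|---|---|---|
| (a) | 0.246 | 0 | 12.39% | one-way BB84 with preprocessing |
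| (a) | 0.246 | 0.2 | 19.98% | two-way BB84 |
| (b) | 0.179 | 0.048 | 11% | standard BB84 |
| (c) | $4-2\sqrt3$ | 0.02 | 27.63% | two-way six-state |

The condition on $m$ is mild. If dark counts are negligible, Bob can meet it with an attenuator, which changes none of $W$, $f$ and $e$.

The constants are optimal or nearly so. A single-photon source and noise in a separate mode give equality in (8). Weak noise with $\alpha=1/4$, $\beta=5/4$ and $f=0.24$ then has $W<1.994$, so 0.246 cannot be lowered to 0.24. Coherent noise with $f=0.178$ has $W<1.998$. The bound in (c) is approached by a link that is rarely open and noiseless, and otherwise delivers only coherent noise.

For comparison with Ref. [8], consider their thermal bath, with $N$ received noise photons in each of two polarization modes. With $\zeta=\eta/N$, Eq. (7) gives
$$g_2=\frac{6(\zeta+1)}{(\zeta+2)^2},\qquad g_3=\frac{12(3\zeta+2)}{(\zeta+2)^3}.$$
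Both decrease with $\zeta$, and $W<1.95$ at $\zeta=17$. The test is thus passed for all $N\le\eta/17$. At high loss the two-detector test needs $N\lesssim\eta^2/2$, while standard BB84 with $e=0$ tolerates $N\lesssim0.141\eta$ [8]. Result 1 stays within a factor of 2.4 of this limit as $\eta\to0$, whereas the gap for the two-detector test diverges.

### B. Model with the two-detector test

Now let the source be single-photon and the noise independent. Denote the click and coincidence probabilities of the noise by $\epsilon$ and $C$. We assume
$$C\ge F(\epsilon),\qquad P_C<F(P),\qquad P\le1/8,\qquad e\le1/2 .$$

For fixed $v$, Eq. (1) shows that the signal multiplies the normally ordered characteristic function of $\sigma$ by $1-|v^\dagger\xi|^2$. With $B=\sum_iv_i^*b_i$, the received state is therefore
$$\rho=\sigma-[B^\dagger,[B,\sigma]]=(1-\|v\|^2)\sigma+B^\dagger\sigma B+B\sigma B^\dagger-\{B^\dagger B,\sigma\}. \tag{10}$$
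For a function $h$ of the photon number this gives
$$\langle h\rangle_\rho=\big\langle h(n)+\|v\|^2[h(n+1)-h(n)]+B^\dagger B\,[h(n+1)-2h(n)+h(n-1)]\big\rangle_\sigma . \tag{11}$$
The operator $B^\dagger B$ commutes with $n$ and satisfies $0\le B^\dagger B\le\|v\|^2n$. Put $s=\mathbb E\langle B^\dagger B\,\mathbf 1_{n=1}\rangle_\sigma$, so that $0\le s\le\eta\epsilon$.

Clicks correspond to $h=\mathbf 1_{n\ge1}$. Coincidences correspond to $h(0)=0$ and $h(n)=1-2^{1-n}$ for $n\ge1$. The first difference of the latter function is 0 at $n=0$ and $[1-h(n)]/2$ otherwise. Its second difference is $1/2$ at $n=1$ and $-2^{-n}$ for $n\ge2$, where $n2^{-n}\le h(n)$. Hence
$$P=\epsilon+\eta(1-\epsilon)-s,\qquad P_C\ge\left(1-\tfrac32\eta\right)C+\tfrac12\eta\epsilon+\tfrac12s . \tag{12}$$

We first show that the noise cannot dominate the clicks. Since $C\le\epsilon$ and $\eta\le1$, Eqs. (12) and (5) give $s\le2P_C<P^3$. Thus $\epsilon+\eta(1-\epsilon)<0.13$, and both $\epsilon$ and $\eta$ are below 0.13. Using $s\le\eta\epsilon$ we get $0\le P-\epsilon\le\eta$.

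Next we insert $C\ge F(\epsilon)$ into (12) and use (5):
$$F(\epsilon)+\tfrac12\eta\,[\epsilon-3F(\epsilon)]<F(P)\le F(\epsilon)+\tfrac32P^2\eta .$$
So $\epsilon-3F(\epsilon)<3P^2$. As $F(\epsilon)\le\epsilon/128$, the ratio $r=\epsilon/P$ is below $0.39$.

A second use of (12) gives $(P-\epsilon)\epsilon\le\eta\epsilon\le2P_C<P^3$, that is, $r(1-r)<P$. Because $r<1/2$,
$$r<r_0=\tfrac12\left(1-\sqrt{1-4P}\right). \tag{13}$$

We turn to the QBER. With randomly assigned double clicks, the probability of a correct bit minus that of a wrong bit is
$$(1-2Q)P=\Pr(n_\perp=0)-\Pr(n_\parallel=0).$$
Equation (11) also holds for each polarization separately, and gives
$$\Pr\nolimits_\rho(n_\perp=0)\ge\Pr\nolimits_\sigma(n_\perp=0)-\|v_\perp\|^2,$$
$$\Pr\nolimits_\rho(n_\parallel=0)\le\Pr\nolimits_\sigma(n_\parallel=0)-(1-2\epsilon)\|v_\parallel\|^2 .$$
The two noise probabilities are equal after averaging over Alice's bit. Since $\eta\ge(P-\epsilon)/(1-\epsilon)$ and $\epsilon\le r$, we obtain
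$$1-2Q\ge\frac\eta P\left[(1-e)(1-\epsilon)-\epsilon\right]\ge(1-r)(1-e)-rP .$$
Combining this with (13) proves the following.

**Result 2.** *Consider a single-photon source, $e\le1/2$, and any independent noise that does not pass (3). If the received light passes (3) with $P\le1/8$, then the QBER of BB84 satisfies*
$$Q<\frac e2+\frac{1-e+P}{4}\left(1-\sqrt{1-4P}\right). \tag{14}$$
*In particular, $e\le0.06$ gives $Q<10.9\%$, so standard BB84 has a positive key rate.*

This is the sufficiency conjectured in Ref. [8], with no separate condition on dark counts. For $e=0$ the bound is $P/2+O(P^2)$. Coherent noise in a separate mode with $\epsilon\simeq P^2$ attains it to leading order.

Some restriction on $P$ is necessary. A losslessly transmitted photon with bright noise in a separate mode has $P=1$ and $P_C<1=F(1)$. It passes the test, although $Q$ is close to $1/2$.

### C. Model with a multiphoton signal source

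We now allow any photon statistics at the source, so that photon-number-splitting attacks become possible. We assume that the received light passes (6) and that $m\le0.03$.

*Without decoy pulses.* Let the noise be of type (a), let $\bar n\le1/2$, and let the light also pass (3). The coincidence function satisfies $h(n)\ge n(n-1)(4-n)/8$. With $P\le m$ and (5), this gives
$$\tfrac14g_2m^2-\tfrac18g_3m^3\le P_C<\tfrac12m^3 .$$
Since $g_3<4$, we get $g_2<4m$.

Equation (8) and $f<0.246$ now give $f<0.065$, and then
$$(1-f)^2g_s<4m-2f(1-f)\le2m(2-31f).$$
It follows that $g_s\le2m(2-27f)$. The multiphoton emission probability is at most $\bar n^2g_s/2$ [17], and $P\ge0.998m$. Even if every multiphoton pulse causes a click, we have $y\ge0.498+6.7f$. Equation (9) gives $6Q\le3.01(e+f)$, so (2) yields $\Delta I>0.24-3.1e$.

*With decoy pulses.* Let the noise be of type (b) and let $\bar n\le1$. The test (3) is now not required. When Alice attenuates her pulses by a factor $\lambda\to0$, the click probability is $Y_0+\lambda\bar n(Y_1-Y_0)+o(\lambda)$, where $Y_k$ is the yield of $k$-photon pulses. Arbitrarily many decoy intensities [18] therefore determine $y$.

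On the link, $Y_k\le k\eta/\bar n+\nu$. Multiphoton pulses thus cause clicks with probability at most $\bar n^2g_s(\eta/\bar n+\nu/2)\le g_sm$. Since $m/P<1.007$, Eqs. (2) and (9) give
$$\Delta I\ge0.66-1.007\,(0.83g_s+3f+3e).$$

For $f<0.179$, Eq. (8) gives $\sqrt{g_3}\ge1.6f$, and the test then implies $g_2<\frac49-0.66f$. Using (8) again,
$$g_s\le1-\frac{1-g_2}{(1-f)^2}\le\frac49-1.77f-2.98f^2 .$$
Hence $0.83g_s+3f\le0.369+1.531f-2.47f^2<0.57$, and $\Delta I>0.08-3.1e$.

**Result 3.** *Let the received light pass (6) with $m\le0.03$. For any photon statistics of the source and at any loss, standard BB84 has the following secret fractions.*

1. *If the noise is of type (a), $\bar n\le1/2$ and the light also passes (3), then $\Delta I>0.24-3.1e$ without decoy pulses.*
2. *If the noise is of type (b) and $\bar n\le1$, then $\Delta I>0.08-3.1e$ with decoy pulses.*

A brighter source, such as the heralded one of Ref. [8], can be attenuated before the tests are run.

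## IV. Exact criteria for Gaussian noise

The tests (3) and (6) detect only some quantum non-Gaussian states. For a single-photon source and Gaussian noise we can work with non-Gaussianity itself.

### A. Non-Gaussianity criterion

We use units in which the vacuum covariance matrix is the identity, and write $\Omega$ for the symplectic form. Let $\sigma$ have covariance matrix $\Gamma$ with $\Gamma+i\Omega>0$. Its mean can be removed by a displacement. By (10), the Wigner function of $\rho$ has the Laplace transform
$$(1+t^TAt)\exp(t^T\Gamma t/2). \tag{15}$$
Here $A=v_1v_1^T+v_2v_2^T$, where $v_1$ and $v_2$ are $v$ and $iv$ regarded as real vectors. The argument below holds for any real $A\ge0$, so it also covers averages over $v$.

Photon-added and photon-subtracted centered Gaussian states have the same form. Their Wigner negativity and nonclassicality were characterized in Refs. [19,20]. We ask when such a state is a Gaussian mixture, that is, an average of Gaussian states over a probability measure. Define
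$$S=\Gamma-\Omega^T\Gamma^{-1}\Omega=(\Gamma-i\Omega)\Gamma^{-1}(\Gamma+i\Omega).$$
Then $S^{-1}=\operatorname{Re}(\Gamma+i\Omega)^{-1}>0$.

Suppose that $\rho$ is a mixture of Gaussian states with covariance matrices $\Sigma$. If $t^T\Sigma t>t^T\Gamma t$ on a set of positive measure, the transform of the mixture outgrows (15) along the direction $t$. Applying this to all rational $t$ shows that $\Sigma\le\Gamma$ almost surely. The uncertainty relation then gives
$$\Sigma\ge\Omega^T\Sigma^{-1}\Omega\ge\Omega^T\Gamma^{-1}\Omega .$$

As in the theory of nonclassical depth [21], we can now deconvolve. Subtracting $\Omega^T\Gamma^{-1}\Omega$ from every $\Sigma$ leaves a mixture of normal distributions, with transform $(1+t^TAt)\exp(t^TSt/2)$. Its density is $(1+\nabla^TA\nabla)$ applied to the normal density with covariance $S$. This continuous function must be nonnegative at the origin, so $\operatorname{tr}(AS^{-1})\le1$.

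Conversely, suppose that $\operatorname{tr}(AS^{-1})\le1$. Diagonalizing $S^{-1/2}AS^{-1/2}$ gives
$$A=\sum_j\lambda_jd_jd_j^T,\qquad d_j^TS^{-1}d_j=1,\qquad\lambda_j\ge0,\qquad\sum_j\lambda_j\le1 .$$
The vectors $d_j$ are real, so $d_j^T(\Gamma+i\Omega)^{-1}d_j=1$. Hence $\Gamma-d_jd_j^T+i\Omega\ge0$, and $\Gamma-d_jd_j^T$ is the covariance matrix of a Gaussian state.

Displace this state by $xd_j$, where $x$ has density $x^2\exp(-x^2/2)/\sqrt{2\pi}$. The resulting mixture has the transform $[1+(t^Td_j)^2]\exp(t^T\Gamma t/2)$. Combining these mixtures with weights $\lambda_j$, and $\sigma$ with the remaining weight, reproduces (15).

**Result 4.** *In any number of modes, the state (15) is quantum non-Gaussian if and only if*
$$\operatorname{tr}\left[A(\Gamma+i\Omega)^{-1}\right]>1 . \tag{16}$$

### B. QKD security criterion

Let $K$ be fixed, and absorb $\sqrt{\bar n}$ into it. Let the Gaussian noise be phase-insensitive, with a positive definite matrix $N_{ij}=\langle b_j^\dagger b_i\rangle_\sigma$. The loss and the noise may both depend on polarization. Put $G=1+N$ and $R=NG^{-1}$. Since $\Gamma$ is the real form of $1+2N$, the criterion (16) becomes
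$$v^\dagger(N^{-1}+G^{-1})v>2 . \tag{17}$$

On the $l$-photon subspace, $\sigma$ acts as $R^{\otimes l}/\det G$. By (10), the one-photon block of $\rho$ is
$$\rho_1=\frac{G^{-1}vv^\dagger G^{-1}+(1-v^\dagger G^{-1}v)R}{\det G}. \tag{18}$$
Define
$$L=1-K^\dagger G^{-1}K>0,\qquad M=(NG)^{-1/2}KL^{-1/2}.$$
Because $(NG)^{-1}=N^{-1}-G^{-1}$, the condition (17) holds for every input polarization exactly when $M^\dagger M>2$.

Assume this, and compensate the link as follows. Alice picks one of the three bases. She sends $\psi\propto L^{-1/2}\phi$, choosing the basis vector $\phi$ with probability proportional to $\|L^{-1/2}\phi\|^2$. Before choosing his basis, Bob applies a passive filter proportional to $(M^\dagger M)^{-1}M^\dagger R^{-1/2}$. He keeps the events with one photon at its output and none at its discarded ports.

Alice's preparation is equivalent to measuring half of a fixed entangled pair in the three bases, and Bob's selection does not depend on his basis. The six-state security proof therefore applies. By (18), Bob's state weighted by the probability of $\phi$ is a fixed multiple of
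$$\phi\phi^\dagger+(M^\dagger M)^{-1}.$$
With $\tau=\operatorname{tr}(M^\dagger M)^{-1}<1$, the QBER in every basis is
$$Q=\frac{\tau}{2(1+\tau)}<\frac14 . \tag{19}$$

For the thermal bath of Ref. [8] all these matrices are scalars, so no filters are needed. Then $\tau=2N(1+N-\eta)/\eta$, and (17) is equivalent to $\tau<1$. (The one-photon QBER of this channel is also computed in Ref. [22].) Depolarization $e<1$ leaves (16) unchanged and replaces $Q$ by $e/2+(1-e)Q$.

**Result 5.** *Consider a single-photon source and a fixed link with phase-insensitive Gaussian noise $N>0$. If the received light is quantum non-Gaussian for every input polarization, the compensated six-state protocol has $Q<1/4$ and a positive two-way key rate, at any transmittance. For the thermal bath with depolarization $e<1$, the light is quantum non-Gaussian if and only if the one-photon QBER is below $(1+e)/4$.*

For the thermal bath with $e\le0.105$, non-Gaussianity is thus sufficient for the six-state protocol. BB84 based on the one-photon events and their QBER needs $Q<1/5$ [15]. For that protocol non-Gaussianity itself is necessary but not sufficient, and the sufficiency observed in Ref. [8] is a property of the particular test.

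The Gaussian assumption cannot be dropped from Result 5. Let the noise be a coherent state whose amplitude $\gamma\in\mathbb C^2$ is uniform on a sphere of radius $\gamma_0$. The Glauber–Sudarshan distribution of $\rho$ is supported on this sphere. The growth argument above forces $\Sigma\le1$, so any Gaussian decomposition would consist of coherent states. However, the distribution assigns the value $2\langle|v^\dagger\gamma|^2\rangle>0$ to the function $(\|\gamma\|^2-\gamma_0^2)^2$, which vanishes on the sphere. It is therefore not a measure. The light is quantum non-Gaussian for every $\eta>0$, while $Q\to1/2$ as $\eta\to0$.

## V. Summary

We have proved that measured quantum non-Gaussianity is sufficient for DV QKD without assumptions on the statistics, polarization or mode structure of independent noise, other than that it fails the test by itself. The two-detector test gives the bound (14), which settles the conjecture of Ref. [8] for $P\le1/8$. The third-order test certifies noise levels proportional to the transmittance, and also covers classical noise correlated with fading. Together, the two tests give a key from multiphoton sources without decoy pulses. For phase-insensitive Gaussian noise, non-Gaussianity for all input polarizations suffices on its own.

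Within the model (1), this also identifies the quantities that complete the test. They are its outcome with the source blocked, the received intensity, the depolarization $e$ and, for multiphoton sources, $\bar n$.

The results are asymptotic, and linearity of the link and independence or classicality of the noise remain assumptions. An eavesdropper who measures and resends single photons can pass any test that ignores polarization. The tests therefore guarantee that an undisturbed link will yield a key, and parameter estimation must still be performed during the protocol.

## Appendix

We prove (5). Put $\Pi=3+22V+18V^2-2V^3-9V^4$, which is positive on $(0,1]$. Differentiating (4) gives
$$\frac{d\ln w}{dV}=\frac{\Pi}{2V^2(1+V)(1+3V)^2},\qquad\frac{d\ln u}{dV}=\frac{1+V}{3+V}\,\frac{d\ln w}{dV}.$$
Hence $1+F'=2(1+V)u/[(3+V)w]$, and $F(0)=F'(0)=0$.

Let $x=-\ln w$ and $z=\ln(1+F')$. Then
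$$\frac{dz}{dx}=\frac{2(1-V)(3+25V+41V^2+27V^3)}{(3+V)\Pi}\le\frac32(1-V).$$
The inequality follows from
$$15+107V+64V^2-72V^3-87V^4-27V^5\ge186V^2(1-V)\ge0 .$$

Equation (4) gives $x\ge(1-V)/(2V)$, that is, $1-V\le2x/(1+2x)$. Thus $dz/dx\le3x/(1+2x)$ and $z\le3x^2/2$. Using $P=1-\exp(-x)\ge x\exp(-x/2)$, we obtain
$$F''=\exp(z+x)\frac{dz}{dx}\le3P\,\frac{\exp[3x(1+x)/2]}{1+2x}.$$
The numerator of the last fraction is convex. It equals 1 at $x=0$ and is below 1.28 at $x=0.14$, so the fraction is at most 1 on $[0,0.14]$. This interval covers $P\le1/8$, since $\ln(8/7)<0.14$. Therefore $F''\le3P$ in this range, and integrating twice gives (5).

## References

[1] C. H. Bennett and G. Brassard, in *Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing* (1984), p. 175.

[2] D. Bruß, Phys. Rev. Lett. **81**, 3018 (1998).

[3] V. Scarani *et al.*, Rev. Mod. Phys. **81**, 1301 (2009).

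[4] G. Brassard, N. Lütkenhaus, T. Mor and B. C. Sanders, Phys. Rev. Lett. **85**, 1330 (2000).

[5] R. Filip and L. Mišta, Phys. Rev. Lett. **106**, 200401 (2011); M. Ježek *et al.*, Phys. Rev. Lett. **107**, 213602 (2011).

[6] L. Lachman and R. Filip, Phys. Rev. A **88**, 063841 (2013).

[7] J. Fiurášek, L. Lachman and R. Filip, arXiv:2107.09380.

[8] M. Lasota, R. Filip and V. C. Usenko, Phys. Rev. A **96**, 012301 (2017), arXiv:1603.06620.

[9] M. Gumberidze and V. C. Usenko, arXiv:2511.01761.

[10] C. Hotter, C. Henke, C. J. van Diepen, P. Lodahl and A. S. Sørensen, arXiv:2511.08488.

[11] N. J. Beaudry, T. Moroder and N. Lütkenhaus, Phys. Rev. Lett. **101**, 093601 (2008); T. Tsurumaru and K. Tamaki, Phys. Rev. A **78**, 032302 (2008).

[12] P. W. Shor and J. Preskill, Phys. Rev. Lett. **85**, 441 (2000).

[13] B. Kraus, N. Gisin and R. Renner, Phys. Rev. Lett. **95**, 080501 (2005).

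[14] H. F. Chau, Phys. Rev. A **66**, 060302(R) (2002).

[15] Sun, Bhatti and Elkouss, arXiv:2611.37185; A. Mishra and A. Senthilkumar, arXiv:2612.06566; *Tight error tolerance thresholds for quantum key distribution*, arXiv:2612.15380.

[16] D. Gottesman, H.-K. Lo, N. Lütkenhaus and J. Preskill, Quantum Inf. Comput. **4**, 325 (2004).

[17] E. Waks, C. Santori and Y. Yamamoto, Phys. Rev. A **66**, 042315 (2002).

[18] W.-Y. Hwang, Phys. Rev. Lett. **91**, 057901 (2003); H.-K. Lo, X. Ma and K. Chen, Phys. Rev. Lett. **94**, 230504 (2005).

[19] M. Walschaers, C. Fabre, V. Parigi and N. Treps, Phys. Rev. Lett. **119**, 183601 (2017).

[20] A. Hertz and S. De Bièvre, arXiv:2204.06358.

[21] C. T. Lee, Phys. Rev. A **44**, R2775 (1991); N. Lütkenhaus and S. M. Barnett, Phys. Rev. A **51**, 3340 (1995).

[22] S. P. Kish, P. J. Gleeson, A. Walsh, P. K. Lam and S. M. Assad, arXiv:2206.13724.
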